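# Family-Vicsek Scaling, Arrested Roughening, and Emergent Heisenberg Dynamics in a Strongly Interacting Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncated-Wigner calculations have placed the roughness growth of a strongly interacting Bose gas, released from a high-filling Mott state, in the Edwards-Wilkinson class. We analyze this quench rigorously when the ratio $\epsilon$ of hopping to interaction tends to zero. For sizes $1\ll M\ll\epsilon^{-2}$ we prove Family-Vicsek scaling at every integer filling, with ballistic exponents and an explicit scaling function. In larger systems, collisions arrest the growth of the high-filling model at unit roughness. Growth resumes at times of order $\epsilon^{-3}$, where it is governed by an isotropic Heisenberg chain started from a dimer state.

*Introduction.—* At large scales a fluctuating interface forgets most of its microscopic rules. Its roughness in a system of size $M$ typically follows the Family-Vicsek (FV) law [1],

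$$w(M,t)\simeq M^{\alpha}f(t/M^z)\propto\begin{cases}t^\beta&(t\ll M^z),\\ M^\alpha&(t\gg M^z).\end{cases}\tag{1}$$

The exponents $(\alpha,\beta,z)$ label the universality class.

Fujimoto, Hamazaki, and Kawaguchi [2] brought this law to the Bose-Hubbard model (BHM) by defining a surface-height operator. For hard-core bosons at half filling they found the ballistic exponents $(1/2,1/2,1)$. At high filling they treated an effective spin-1 chain in the truncated Wigner approximation. Their fit was close to the Edwards-Wilkinson (EW) values $(1/2,1/4,2)$.

The hard-core case maps to free fermions and is now understood analytically [3] and experimentally [4]. For interacting chains there are numerical studies and scaling arguments [5–7], as well as hydrodynamic and exact results on charge fluctuations in integrable models [8]. We know of no proof of FV scaling in an isolated nonintegrable chain, and no controlled solution of the high-filling quench.

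In this Letter we solve that quench in the strong-coupling limit, with the Hamiltonian, initial state, and observable of Ref. [2]. We prove that the roughness passes through three regimes.

| Regime | Squared roughness | Mechanism |
|---|---|---|
| $t\sim M\ll\epsilon^{-2}$ | $\epsilon^2MF(vt/M)$ | ballistic doublon-holon pairs |
| $t\sim\epsilon^{-2}\ll M$ | $1-e^{-128\epsilon^2t/3\pi}$ | reflecting collisions |
| $t\sim\epsilon^{-3}$, large $\epsilon^2M$ | $1+128(\epsilon^3t)^2+\cdots$ | Heisenberg exchange $16\epsilon^3$ |

The closest earlier work is the semiclassical theory of dilute quasiparticles [9]. Kormos and Zaránd [10] applied it to sine-Gordon quenches and found an exponential approach to a plateau. Moca, Kormos, and Zaránd [11] added a quantum chain of charges, started from Bell pairs, which ends the plateau. This scheme was tested numerically on the Haldane chain [12]. The physical picture used below is theirs, but they postulate the gas of pairs and its classical motion. We derive both from the lattice Hamiltonian, control a diverging number of collisions, and determine the resulting spin Hamiltonian. The ballistic pairs of the first regime are known from effective-fermion treatments [13].

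*Theoretical model and setup.—* On a ring of $M$ sites we consider the BHM at integer filling $\nu$, and the spin-1 model used in Ref. [2] for $\nu\gg1$:

$$H_{\rm BH}=-J\sum_j(b^\dagger_{j+1}b_j+{\rm h.c.})+\frac U2\sum_jb_j^\dagger b_j^\dagger b_jb_j,\tag{2}$$

$$H_{\rm S1}=-\nu J\sum_j(S^x_{j+1}S^x_j+S^y_{j+1}S^y_j)+\frac U2\sum_j(S^z_j)^2.\tag{3}$$

The local charge is $\rho_j=b_j^\dagger b_j-\nu$ or $\rho_j=S_j^z$. Sites with $\rho_j=\pm1$ (doublons and holons) are called particles. The initial state is the Mott state $|0\rangle$, in which every $\rho_j$ vanishes. The height $h_j=\sum_{i=1}^j\rho_i$ has zero mean by translation invariance, so the roughness is given by

$$w^2(M,t)=\frac1M\sum_{j=1}^M\langle h_j(t)^2\rangle .\tag{4}$$

For Eq. (2) put $J_0=\sqrt{\nu(\nu+1)}\,J$ and $v=2(2\nu+1)J$. For Eq. (3) put $J_0=\nu J$ and $v=4\nu J$. We define $\epsilon=J_0/U$ and use units $\hbar=J_0=1$. All proofs are in the Supplemental Material.

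*Results (Family-Vicsek regime).—* Let $\Delta(x)$ be the function of period 1 that equals $x(1-x)$ on $[0,1]$.

**Theorem 1.** Consider Eq. (2) at any fixed integer $\nu\ge1$, or Eq. (3). If $M\to\infty$, $\epsilon^2M\to0$, and $vt/M\to x<\infty$, then

$$\frac{w^2}{\epsilon^2M}\to F(x)=\frac8\pi\int_0^\pi dk\,\sin^2k\;\Delta(x\sin k).\tag{5}$$

For $x\le1$ this is $F(x)=32x/(3\pi)-3x^2$, and $F(x)\to2/3$ as $x\to\infty$. Hence Eq. (1) holds with $(\alpha,\beta,z)=(1/2,1/2,1)$, and the scaling function is the same at all fillings.

*Results (arrested regime).—* From here on we treat Eq. (3). When $M\sim\epsilon^{-2}$, several pairs are created and they collide. The limit is described by the following ensemble, with parameters $\mu>0$ and $s\in[0,\infty]$.

Draw a Poisson number $m$ of independent pairs, with mean $\mu$. Pair $c$ has a center $y_c$ uniform in $[0,1)$ and a momentum $k_c\in(0,\pi)$ with density $(2/\pi)\sin^2k$. The $N=2m$ particles have momenta and positions

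$$p_{2c}=-p_{2c-1}=k_c,\qquad z_{2c}=y_c+\xi_c,\qquad z_{2c-1}=y_c-\xi_c .\tag{6}$$

For finite $s$, set $\xi_c=2s\sin k_c$. For $s=\infty$, take the $\xi_c$ independent and uniform in $[0,1)$. We write $\mathbb E$ for the ensemble average. With $d={\rm dist}(2\xi,2\mathbb Z)$ for a single pair, define

$$Y(u)=e^{-\mu+\mu\mathbb E(1-d-u)_+}\sinh\!\big[\mu\,\mathbb E(d-u)_+\big].$$

**Theorem 2.** Let $\epsilon\to0$.

(a) If $2\epsilon^2M\to\mu\in(0,\infty)$, $t/M\to s\in[0,\infty]$, and $\epsilon^3t\to0$, then ${\rm Prob}(|h_j|>2)\to0$ uniformly in $j$, and

$$w^2\to1-e^{-2\mu\mathbb Ed}-4\int_0^1Y(u)\,du .\tag{7}$$

(b) If $\epsilon^2t\to\tau\in(0,\infty)$ and $\epsilon^2M\to\infty$, at any rate, then

$$w^2\to1-\exp\Big(-\frac{128\,\tau}{3\pi}\Big).\tag{8}$$

Part (b) allows the thermodynamic limit to be taken first. At $s=\infty$, Eq. (7) equals

$$1+e^{-\mu}-2\int_0^1e^{-\mu(1-u^2)}du .$$

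This plateau crosses over from the FV value $\mu/3$ at small $\mu$ to $1$ at large $\mu$. The growth stops because particles reflect from each other. Their charges therefore stay arranged in neutral dimers, and an interval can split at most two dimers.

*Results (Heisenberg regime).—* Each collision exchanges charges with an amplitude of order $\epsilon$, and these amplitudes add coherently.

Regard the charges, in spatial order, as a ring of $N$ spins $\sigma^z_n=\pm1$. Put $|e\rangle=(|{+-}\rangle+|{-+}\rangle)/\sqrt2$ and $|{\rm dim}\rangle=|e\rangle^{\otimes m}$. Let $P_n$ project spins $n,n+1$ onto $|e\rangle$. The last particle to the left of a point $u$ has the label $I(u)=\sum_a\lceil u-z_a\rceil$, taken modulo $N$. The squared roughness is represented by

$$O(z)=\int_0^1\!du\int_0^1\!du'\,Q(u,u+u')^2,\qquad Q(u,u'')=\sum_{I(u)<n\le I(u'')}\sigma_n^z .\tag{9}$$

Define the couplings

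$$\mathcal J_n=\sum_{a<b}\gamma(p_a,p_b)\,\pi_n^{ab},\qquad\gamma(p,p')=8\sin^2\frac{p-p'}2\,\big[1+2\cos(p+p')\big].\tag{10}$$

Here

$$\pi^{ab}_n=\int_{[0,1]^m}d\xi\;\delta_{\mathbb Z}(z_a-z_b)\,\mathbf 1[I(z_a)+1\equiv n],$$

with $\delta_{\mathbb Z}$ the periodic delta function. It is the fraction of the crossings of trajectories $a$ and $b$ that occur on bond $n$.

**Theorem 3.** (a) If $\epsilon\to0$, $2\epsilon^2M\to\mu\in(0,\infty)$, and $\epsilon^3t\to\tau\in(0,\infty)$, then

$$w^2\to\mathcal V(\mu,\tau)=\mathbb E_{s=\infty}\langle\chi|O(z)|\chi\rangle,\qquad|\chi\rangle=e^{-i(2\tau/\mu)\sum_n\mathcal J_nP_n}|{\rm dim}\rangle .\tag{11}$$

(b) For large $\mu$ the couplings become uniform, and

$$\lim_{\mu\to\infty}\mathcal V(\mu,\tau)=4\lim_{\substack{\ell\to\infty\\ \ell\ \rm odd}}\Big\langle\Big(\sum_{n=1}^{\ell}s_n^z\Big)^2\Big\rangle_{16\tau}=1+128\tau^2+O(\tau^3).\tag{12}$$

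The bracket refers to the infinite spin-1/2 chain $\sum_n\mathbf s_n\cdot\mathbf s_{n+1}$, evolved for a time $16\tau$ from a product of nearest-neighbor singlets.

Thus the time scale $\epsilon^{-3}$ in Theorem 2(a) is sharp. In the original units the exchange constant is $16(\nu J)^4/U^3$.

*Discussion.—* Equations (5) and (8) exclude EW scaling on their respective scales as $\epsilon\to0$. Reference [2] used $\epsilon=0.1$, $0.64\le\mu\le5.12$, and the fitting window $2<t<80$. Both of our crossover times, $3\pi/(128\epsilon^2)\approx7$ and $1/(16\epsilon^3)\approx60$, lie inside this window. An exponent fitted there may therefore be an effective one. Our theorems are asymptotic, however, and give no error bound at $\epsilon=0.1$.

The isotropy in Eq. (11) is consistent with the hidden SU(2) symmetry of the spin-1 XY chain [14]. The dimer quench in Eq. (12) is the one simulated by Cecile, De Nardis, and Ilievski [7]. They reported $\beta\approx1/4$ together with a roughness exponent below $1/2$. If this behavior persists, a $t^{1/4}$ law does appear after the plateau, but without the other EW exponents.

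*Conclusions and prospects.—* We have proved FV scaling for the Mott quench of the BHM, and have followed the high-filling model through the arrest and the renewal of roughness growth. Three problems remain open:

- extending Theorems 2 and 3 to fixed $\nu$, where doublons and holons have different masses;
- reversing the order of limits in Eq. (12);
- treating $t\gg\epsilon^{-3}$, where EW behavior may still set in.

## References

[1] F. Family and T. Vicsek, J. Phys. A **18**, L75 (1985).

[2] K. Fujimoto, R. Hamazaki, and Y. Kawaguchi, Phys. Rev. Lett. **124**, 210604 (2020); arXiv:1911.10707.

[3] K. Fujimoto and T. Sasamoto, arXiv:2403.18523.

[4] K. Kwon *et al.*, arXiv:2603.09060.

[5] D. S. Bhakuni and Y. Bar Lev, arXiv:2309.03273.

[6] C. P. Moca, D. Sticlet, and B. Dóra, arXiv:2606.09106.

[7] G. Cecile, J. De Nardis, and E. Ilievski, arXiv:2303.08832.

[8] D. X. Horváth, B. Doyon, and P. Ruggiero, arXiv:2507.05954; K. Fujimoto *et al.*, arXiv:2602.24008.

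[9] S. Sachdev and A. P. Young, Phys. Rev. Lett. **78**, 2220 (1997); K. Damle and S. Sachdev, *ibid.* **95**, 187201 (2005).

[10] M. Kormos and G. Zaránd, Phys. Rev. E **93**, 062101 (2016).

[11] C. P. Moca, M. Kormos, and G. Zaránd, arXiv:1609.00974.

[12] M. A. Werner *et al.*, arXiv:1902.08587.

[13] P. Barmettler, D. Poletti, M. Cheneau, and C. Kollath, arXiv:1202.5558; S. Yamashika *et al.*, arXiv:2209.13340.

[14] A. Kitazawa, K. Hijii, and K. Nomura, J. Phys. A **36**, L351 (2003).

[15] A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988); S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).

[16] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[17] T. Kato, Math. Ann. **162**, 258 (1966); J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).

[18] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

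---

# Supplemental Material

The proofs are arranged as follows:

- (I) normal form and initial state,
- (II) derivation of the FV scaling function,
- (III) separation of positions and charges,
- (IV) control of the collisions,
- (V) evaluation of the roughness,
- (VI) limits of large systems.

Constants $C$ are independent of $\epsilon$, $M$, and $t$. They may depend on fixed quantities such as $\nu$, $N$, and the test amplitudes introduced below.

## I. Normal form and initial state

Up to a constant, $H=\mathcal N/2\epsilon+K$, where $\mathcal N=\sum_j\rho_j^2$ and $K$ is the hopping. In both models

$$K|0\rangle=-B^\dagger|0\rangle,\qquad B^\dagger=\sqrt2\sum_j|e\rangle\langle00|_{j,j+1}.$$

For the BHM we construct the normal form with the truncation $\rho_j\le13$, which is removed in Sec. II. A *local sum* is the sum of all translates of a fixed, bounded, finite-range, charge-conserving operator.

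The local Schrieffer-Wolff construction [15] gives an anti-Hermitian $A=\sum_{i=1}^{12}\epsilon^iA_i$ and a Hermitian $D=\sum_{i=0}^{11}\epsilon^iD_i$, whose coefficients are local sums, such that

$$[D,\mathcal N]=0,\qquad\|e^AHe^{-A}-\mathcal N/2\epsilon-D\|\le C\epsilon^{12}M.\tag{S1}$$

Indeed, at order $\epsilon^{i-1}$ the unknown $A_i$ enters only through $[A_i,\mathcal N]/2$. We choose it to cancel the local terms that change $\mathcal N$. The Taylor remainder is an integral of unitary conjugates of a nested commutator with $O(M)$ bounded terms, which gives the bound.

The construction preserves the lattice symmetries and, for spin 1, charge conjugation. Each term of $A_i$ contains $i$ hoppings and changes $\mathcal N$. Also $A_1|0\rangle=-B^\dagger|0\rangle$.

For spin 1, $K=D_0-B-B^\dagger$, where $D_0$ moves a particle to an empty neighboring site with amplitude $-1$. Then $A_1=B-B^\dagger$, and

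$$D_1=[B^\dagger,B]=\sum_j\Big[2|e\rangle\langle e|+2\big(|e0\rangle\langle0e|+{\rm h.c.}\big)-2|00\rangle\langle00|-\sum_{\sigma=\pm}\big(|\sigma00\rangle\langle00\sigma|+{\rm h.c.}\big)\Big].\tag{S2}$$

Only the terms of $A$ at the ends of $[1,j]$ fail to commute with $h_j$, so

$$\|e^Ah_je^{-A}-h_j\|\le C\epsilon .\tag{S3}$$

As a function of the state $\psi$, the roughness is a seminorm. It is bounded by $\|\mathcal N\psi\|$ and by $CM\|\psi\|$.

Next, any local sum $V=\sum_jV_j$ with $\langle0|V_j|0\rangle=0$ satisfies

$$\|V\psi\|\le C\sqrt M\,\|(\mathcal N+1)^{1/2}\psi\|.\tag{S4}$$

To see this, let $q_j$ project onto the states in which the support of $V_j$ is not empty. Then $V_j=V_jq_j+q_jV_j(1-q_j)$, and $\sum_j\|q_j\psi\|\le C\sqrt M\|\mathcal N^{1/2}\psi\|$. This bounds the first part and the adjoint of the second. Since $V$ changes $\mathcal N$ by a bounded amount, Eq. (S4) follows. It also holds for the untruncated BHM hopping, because $\|K_jq_j\psi\|\le C\|(|\rho_j|+|\rho_{j+1}|)\psi\|$.

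Put $\zeta=\epsilon\sqrt M$. By Eq. (S4), $A^n|0\rangle/n!$ has norm at most $(C\zeta)^n/\sqrt{n!}$ and lies in $\mathcal N\le Cn$. For bounded $\zeta$ we may therefore take limits term by term in the weighted norm $\|(\mathcal N+1)\,\cdot\,\|$.

On states with bounded $\mathcal N$, Eq. (S4) gives $A-\epsilon A_1=O(\epsilon\zeta)$ and $[B,B^\dagger]/2M=1+O(M^{-1/2})$. For spin 1 and $2\epsilon^2M\to\mu$, normal ordering of each term yields

$$e^A|0\rangle=e^{-\mu/2}e^{-\epsilon B^\dagger}|0\rangle+o(1)\tag{S5}$$

in the weighted norm.

## II. Derivation of the FV scaling function

Here $\zeta\to0$ and $t\le CM$. Consider

$$\Psi(t)=e^{-A}e^{-it(\mathcal N/2\epsilon+D)}(1-\epsilon B^\dagger)|0\rangle .$$

The Taylor coefficients of $e^A\mathbf 1[\rho_j=13]e^{-A}$ below order $\epsilon^{12}$ contain fewer than 12 hoppings. They annihilate states with $\mathcal N\le2$, so $\|\mathbf 1[\rho_j=13]\Psi\|\le C\epsilon^{12}$. Together with Eq. (S1), this shows that $\Psi$ solves the untruncated Schrödinger equation with a residual $O(\epsilon^{12}M)$. The effect on $w$ is $O(\epsilon^{12}M^3)=o(\zeta)$.

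The difference $|0\rangle-\Psi(0)$ has weighted norm $O(\zeta^2+\epsilon\zeta)$. By Eq. (S4), the weighted norm is uniformly equivalent to the conserved norm $\|(2\epsilon H+1)\,\cdot\,\|$. This difference therefore also changes $w$ by $o(\zeta)$. By Eq. (S3) and $\epsilon=o(\zeta)$, it remains to find the roughness of $\epsilon e^{-itD}B^\dagger|0\rangle$.

Let $|r\rangle$, $0<r<M$, be the zero-momentum state with a holon $r$ sites to the right of a doublon. Then $B^\dagger|0\rangle=\sqrt M(|1\rangle+|M-1\rangle)$.

Extend wave functions of $r$ to odd functions of period $2M$. Up to a constant, $D=\Omega(k)+\epsilon W$. Here $\Omega(k)=-v\cos k+O(\epsilon)$ is an even trigonometric polynomial of bounded degree. The operator $W$ is bounded and supported within a bounded distance of $r=0$ and $r=M$.

Under $\Omega$ alone, $|1\rangle+|M-1\rangle$ evolves into

$$f_t(r)=\sum_{n\in\mathbb Z}(-1)^ng_t(r+nM)=-\frac{2i}M\sum_k\sin k\;e^{ikr-it\Omega(k)}.$$

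Here $g_t=e^{-it\Omega}(\delta_1-\delta_{-1})$ on $\mathbb Z$, and $k$ runs over the odd multiples of $\pi/M$ modulo $2\pi$.

Since $\Omega'(k)=[v+O(\epsilon)]\sin k$, Plancherel's theorem gives

$$\int|g_t(r)|^2dt\le C\int\frac{\sin^2k}{|\Omega'(k)|}\,dk\le C .$$

For $t\le CM$, all but a bounded number of the images $n$ are exponentially small. By Duhamel's formula and the Cauchy-Schwarz inequality, dropping $\epsilon W$ changes $f_t$ by $O(\epsilon\sqrt M)\to0$.

In this sector Eq. (4) is the expectation of $2\Delta(r/M)$. The Fourier form of $f_t$ gives, for each integer $n$,

$$\sum_{r=1}^{M}|f_t(r)|^2e^{2\pi inr/M}\to\frac2\pi\int_{-\pi}^\pi dk\,\sin^2k\;e^{2\pi inx\sin k}.$$

Summing the absolutely convergent Fourier series of $2\Delta$ proves Theorem 1. ∎

## III. Separation of positions and charges

From now on we treat spin 1. In Secs. III and IV, $M\asymp\epsilon^{-2}$ and $N=2m\ge2$ is fixed.

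### A. Representation

Following Ogata and Shiba [16], for $x_1<\dots<x_N<x_1+M$ we write the amplitude as a vector $\Psi(x)\in(\mathbb C^2)^{\otimes N}$. Its $n$th factor is the charge at $x_n$. It extends uniquely to an antisymmetric function on $\mathbb Z^N$ with

$$\Psi(x+Me_a)=\Theta\Psi(x),\tag{S6}$$

where $-\Theta$ is the cyclic shift that moves factor $n$ to $n-1$. On the eigenspace $\Theta=e^{i\theta}$ the momenta lie in $(\theta+2\pi\mathbb Z)/M$. For estimates we also use functions that obey Eq. (S6) but are not antisymmetric.

Each local term of $D$ acts in a window of $R$ sites. Subtract its vacuum value, and then the free-fermion extension of its one-particle block. That extension leaves the charge sequence unchanged and is local. Up to a constant, we obtain

$$D=H_0+\epsilon W,\qquad H_0=\mathcal E(p)=\sum_a\omega(p_a).$$

Here $\omega(p)=-2\cos p+O(\epsilon)$ is an even trigonometric polynomial of bounded degree. Each local term of $W$ vanishes unless its window holds at least two particles. In particular, $\|W\|\le C$.

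### B. Smoothing of the collision label

Apart from terms with at least three particles in a window, $W=\sum_{a<b}W_{ab}$. In the window starting at $j$, the operator $W_{ab}$ acts on $x_a,x_b$ and on the charges $n,n+1$, where

$$n=1+\sum_{l\ne a,b}\lceil u_l\rceil,\qquad u_l=(j-\tfrac12-x_l)/M .$$

Expand the dependence on $n$ in the functions $e^{i\lambda n}$, with $\lambda\in2\pi\mathbb Z/N$ and $0\le\lambda<2\pi$. Each spectator $l$ then contributes a factor $e^{i\lambda\lceil u_l\rceil}$. This factor is $e^{i\lambda u_l}$ times a periodic function that is smooth except for one jump.

Replace the periodic function by its Fejér mean of degree $\Lambda\le M$. The mean is bounded by 1, and its error is at most $C/[1+\Lambda\,{\rm dist}(u_l,\mathbb Z)]$. The resulting operator $W^\Lambda=\sum_{a<b}W^\Lambda_{ab}$ has two properties.

1. It is bounded, permutation symmetric, and conserves total momentum. It changes each spectator momentum by at most $2\pi(\Lambda+1)/M$.
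2. On antisymmetric functions, $W-W^\Lambda=\sum_{a,b,l}T^\Lambda_{abl}$. Each $T^\Lambda_{abl}$ moves particles by less than $R$, requires $|x_a-x_b|<R$ before and after it acts, and has matrix elements at most $C/(1+\Lambda|x_l-x_a|/M)$.

Distances are measured on the ring. The three-particle terms of $W$ are included in $T^\Lambda_{abl}$.

### C. Paired states

An *amplitude* is a function $\chi(k,y)\in(\mathbb C^2)^{\otimes N}$ of $0<k_1<\dots<k_m<\pi$ and $y\in\mathbb R^m$, with $\chi(k,y+e_c)=\Theta^2\chi(k,y)$. We use the $L^2$ norm over $k$ and $y\in[0,1]^m$. The component with $\Theta=e^{i\theta}$ has Fourier modes $\chi_{\theta\ell}(k)e^{i\ell\cdot y}$, where $\ell_c\in2\theta+2\pi\mathbb Z$.

A *test amplitude* has finitely many modes, is smooth in $k$, and has compact support on which the numbers $\sin k_c$ are distinct. Test amplitudes are dense. Define

$$\Phi_t[\chi]=\Big(\frac{2\pi}M\Big)^{m/2}\sum_{\theta,\ell,k}e^{-it\mathcal E(p)}|p\rangle\otimes\chi_{\theta\ell}(k).\tag{S7}$$

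Here $k_c\in(\theta+2\pi\mathbb Z)/M$, and $|p\rangle$ is the normalized Slater determinant with $p_{2c}=k_c$ and $p_{2c-1}=-k_c+\ell_c/M$. For large $M$ the terms are orthogonal, so $\|\Phi_t[\chi]\|\to\|\chi\|$.

The vector $(B^\dagger)^m|0\rangle/m!$ is the sum over all sets of $m$ disjoint bonds, each carrying $\sqrt2|e\rangle$. In terms of fermions with $c^\dagger_{M+1}=\Theta c_1^\dagger$, it equals

$$\frac{2^{m/2}}{m!}\Big(\sum_xc_x^\dagger c_{x+1}^\dagger\Big)^m|{\rm vac}\rangle\otimes|{\rm dim}\rangle .$$

Indeed, the boundary term is $-\Theta c_1^\dagger c_M^\dagger$, which shifts the dimer covering as required. Only $\theta=0,\pi$ occur. Up to a phase, the pair operator is $\sum_{0<k<\pi}2\sin k\,c^\dagger_{-k}c^\dagger_k$.

Thus, up to a phase and an error $o(1)$, the $m$-pair part of Eq. (S5) is $\Phi_0[\chi_0]$, with

$$\chi_0=e^{-\mu/2}\prod_c\Big(\sqrt{2\mu/\pi}\,\sin k_c\Big)|{\rm dim}\rangle .\tag{S8}$$

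Its squared modulus is the Poisson measure of the main text. A smooth cutoff in $k$ turns $\chi_0$ into a test amplitude, with an arbitrarily small change in $\Phi_0[\chi_0]$.

## IV. Control of the collisions

Put $t_*=M/\epsilon\asymp\epsilon^{-3}$.

**Proposition.** There is a bounded real function $\mathcal J_{\rm sc}(k)$ such that the multiplication operator $\mathsf H=\sum_n\mathcal J_nP_n+\mathcal J_{\rm sc}$ has the following property. If $t/t_*\to\sigma_0<\infty$, then for all test amplitudes $\chi^{\rm in}$ and $\chi^{\rm out}$,

$$\limsup\big\|e^{-it(H_0+\epsilon W)}\Phi_0[\chi^{\rm in}]-\Phi_t[\chi^{\rm out}]\big\|\le\|e^{-i\sigma_0\mathsf H}\chi^{\rm in}-\chi^{\rm out}\| .$$

We prove this by constructing an approximate solution with two correctors. The estimates follow the ideas of Kato smoothing and of Bourgain's decomposition by distance from the energy shell [17].

### A. Counting estimates

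Let $X=i\partial_t-H_0$ and $E_\eta=\mathbf 1[|X|\le\eta]$. These act on functions of time with the norm $\|f\|_*^2=t_*^{-1}\int_{\mathbb R}\|f(t)\|^2dt$. We have

$$\sup_t\|f(t)\|^2\le2t_*\|f\|_*\|Xf\|_* .\tag{S9}$$

By Duhamel's formula, a residual of norm $o(\epsilon^3)$ in the equation $X\psi=\epsilon W\psi$ is negligible for $t\le Ct_*$.

We use three kinds of projectors:

- $\Pi^r_{ab}$ imposes $x_a-x_b\equiv r$ modulo $M$, and $\Pi_{ab}=\sum_{|r|<R}\Pi_{ab}^r$.
- $G$ imposes $|\sin p_a-\sin p_b|\ge\delta$ for all $a\ne b$, with $\delta>0$ fixed.
- $Z^{ab}_\kappa$ imposes $|p_a+p_b-\pi|\le\kappa$ modulo $2\pi$.

They satisfy

$$\|E_\eta G\,\Pi^r_{ab}\|^2\le C(\eta+1/M),\tag{S10}$$

$$\|E_\eta(1-Z^{ab}_\kappa)\Pi^r_{ab}\|^2\le C\sqrt{\eta/\kappa}\qquad(\eta\ge\epsilon),\tag{S11}$$

$$\|Z^{ab}_\kappa\Pi^r_{al}\|^2\le C\kappa\qquad(l\ne a,b,\ \kappa\ge1/M).\tag{S12}$$

To prove these, fix the frequency, $\theta$, the total momentum of the pair in $\Pi^r$, and all other momenta. Then $\Pi^r$ projects onto a vector with equal weights on the $M$ values of $p_a$. Each squared norm is therefore the largest fraction of these values allowed by the other projectors.

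This gives Eq. (S12) at once. On $G$ the pair energy has slope at least $\delta$ in modulus and a bounded number of monotonic pieces, which gives Eq. (S10). Equation (S11) follows from

$$\omega(p_a)+\omega(p_b)=-4\cos\frac{p_a+p_b}2\cos\frac{p_a-p_b}2+O(\epsilon),\tag{S13}$$

because the second cosine is confined to an interval of length $C\eta/\kappa$.

### B. Leading approximation

Approximate $e^{-i\sigma\mathsf H}\chi^{\rm in}$ in $C^1([0,\sigma_0+1];L^2)$ by a path $\chi(\sigma)$. We take $\chi(\sigma)$ to be a finite combination of test amplitudes, whose coefficients are Schwartz functions of $\sigma$ with compactly supported Fourier transforms. The accuracy is arbitrary but fixed.

Put $\phi(t)=\Phi_t[\chi(t/t_*)]$, so that $\phi=E_{C/t_*}\phi$. Choose $\delta$ so that the momenta in $\phi$ obey the condition in $G$ with $2\delta$ in place of $\delta$. Then

$$\|\Pi^r_{ab}\phi\|_*\le C\epsilon,\qquad\|\Pi^r_{ab}\Pi^{r'}_{al}\phi\|_*\le C\epsilon^2,\qquad\|T^\Lambda_{abl}\phi\|_*\le C\epsilon\Lambda^{-1/2}.\tag{S14}$$

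The first bound is Eq. (S10).

For the second, split $\phi$ into finitely many terms according to $\theta$, $\ell$, and the permutation in the determinant. The modulus of each term is invariant under translating any one pair. Among three particles, one has its partner outside the triple. Its position relative to the other two is therefore uniform, which gives an extra factor $M^{-1/2}$.

The third bound follows by summing the second, squared, against the squared weight in Sec. III B.

### C. First corrector

Set $\kappa=\epsilon^{1/48}$. Choose $\Lambda_1\asymp\kappa M$ so that the absolute momentum changes of the spectators sum to at most $\kappa/2$. Write $W^<=W^{\Lambda_1}$ and $W^>=W-W^<$.

By Eq. (S13), total momentum and energy determine the unordered momenta of a colliding pair in $\phi$, and they do so continuously. By compactness there is a fixed $\eta_0>0$ such that, for small $\epsilon$,

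$$E_{\eta_0}W^\Lambda\phi=G\,E_{\eta_0}W^\Lambda\phi\qquad(\Lambda\le\Lambda_1).\tag{S15}$$

Let $L=\log M$ and $\eta_*=1/(ML)$, and define

$$\phi_1=\epsilon X^{-1}(1-E_{\eta_*})W^<\phi .$$

Its part with $|X|>\eta_0$ has norm at most $C\epsilon^2$. Split the rest into $O(L)$ dyadic shells $|X|\asymp\eta$.

On each shell, Eqs. (S10), (S14), and (S15) bound $W^<\phi$ by $C\epsilon(\eta L)^{1/2}$. The shell of $\phi_1$ is thus at most $C\epsilon^2(L/\eta)^{1/2}$. Applying $\Pi_{ab}$ gains another factor $C(\eta L)^{1/2}$, again by Eq. (S10). We sum over the parts, using Eq. (S9) on each, and obtain

$$\|\Pi_{ab}\phi_1\|_*\le C\epsilon^2L^2,\qquad\sup_t\|\phi_1(t)\|\le C\epsilon^{1/2}L^{3/2}.\tag{S16}$$

### D. Second corrector

The remaining source is $g=\epsilon W^>\phi+\epsilon W\phi_1$. By Eqs. (S14) and (S16), $\|g\|_*\le C\epsilon^3\kappa^{-1/2}$. Now set $\eta=\epsilon^{1/2}$ and

$$\phi_2=X^{-1}(1-E_\eta)g .$$

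Then $\|\epsilon W\phi_2\|_*=o(\epsilon^3)$, and $\sup_t\|\phi_2\|\to0$ by Eq. (S9). Both correctors are antisymmetric, and

$$(X-\epsilon W)(\phi+\phi_1+\phi_2)=\big[X\phi-\epsilon E_{\eta_*}W^<\phi\big]-E_\eta g-\epsilon W\phi_2 .\tag{S17}$$

We claim that $\|E_\eta g\|_*=o(\epsilon^3)$.

*Terms containing $W^>$.* Equations (S11) and (S12), used with the width $\eta^{1/3}$, give

$$\|E_\eta\Pi^r_{ab}\Pi^{r'}_{al}\|\le C\eta^{1/6}=C\kappa^4 .$$

Split the output of $T_{abl}^{\Lambda_1}$ at $|x_l-x_a|=\kappa^{-3}$. On the inner part, $E_\eta$ gains a factor $C\kappa^{-3}\kappa^4=C\kappa$.

On the outer part the weight is at most $C\kappa^2$, and its square sums to at most $C\kappa$. We use the first fact for $\phi_1$, and the second, with Eq. (S14), for $\phi$. This gives

$$\|E_\eta W^>\phi\|_*\le C\epsilon^2\kappa^{1/2},\qquad\|E_\eta W^>\phi_1\|_*\le C\epsilon^2\kappa L^2 .$$

*The term $W^<_{ab}(1-Z_\kappa^{ab})\phi_1$.* It lies in the range of $(1-Z^{ab}_{\kappa/2})\Pi_{ab}$, and $Z_\kappa^{ab}$ commutes with $\Pi_{ab}$. By Eqs. (S11) and (S16), its image under $E_\eta$ has norm at most $C\epsilon^2\kappa L^2$.

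*The term $W^<_{ab}Z_\kappa^{ab}\phi_1$.* Since $Z^{ab}_\kappa G=0$, only the part $|X|>\eta_0$ of $\phi_1$ contributes. The norm is thus at most $C\epsilon\sum_{a'<b'}\|Z_\kappa^{ab}W^<_{a'b'}\phi\|_*$.

If $\{a',b'\}$ equals $\{a,b\}$ or is disjoint from it, then $p_a+p_b$ changes by at most $\kappa/2$ and the summand vanishes. Otherwise Eq. (S12) bounds the summand by $C\epsilon\kappa^{1/2}$.

Altogether $\|E_\eta g\|_*\le C\epsilon^3\kappa^{1/2}$, which proves the claim.

### E. Resonant term

It remains to evaluate the bracket in Eq. (S17). For fixed $\Lambda$, Eqs. (S10), (S14), and (S15) give

$$\|E_{\eta_*}(W^<-W^\Lambda)\phi\|_*\le C\Lambda^{-1/2}/M.\tag{S18}$$

In $E_{\eta_*}W^\Lambda\phi$, the spectator momenta and the energy change by $O(1/M)$. The relative velocities are bounded away from zero. Hence, up to exchange of the colliding particles, the final momenta are $p+q/M$, where $q$ lies in a fixed finite set and $\sum_aq_a=0$.

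The matrix element is a Riemann sum over the positions of the window and the spectators. Up to $o(1/M)$, it is $1/M$ times the coefficient of $e^{iq\cdot z}$ in the Fejér-smoothed version of

$$\sum_{a<b}\delta_{\mathbb Z}(z_a-z_b)\big[\gamma(p_a,p_b)P_{I(z_a)+1}+\gamma_0(p_a,p_b)\big].\tag{S19}$$

Here $\gamma_0$ is a real trigonometric polynomial that comes from the charge-independent terms.

The function $\gamma$ is read off from Eq. (S2). A two-particle Slater determinant has weight $(4/M)\sin^2\frac{p-p'}2$ on adjacent sites. The term $2|e\rangle\langle e|$ multiplies this weight by $2$, and pair hopping multiplies it by $4\cos(p+p')$. The sum is the $\gamma$ of Eq. (10).

Because $\omega$ is even,

$$\mathcal E(p+q/M)-\mathcal E(p)=\frac1M\sum_c(q_{2c}-q_{2c-1})\,\omega'(k_c)+O(M^{-2}).\tag{S20}$$

There are two cases.

- If $q_{2c}\ne q_{2c-1}$ for some $c$, then $E_{\eta_*}$ confines a nonzero linear combination of the $\sin k_c$ to size $O(1/L)$. This leaves a vanishing fraction of the $k$, and the contribution is $o(1/M)$.
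- If $q_{2c}=q_{2c-1}$ for all $c$, the term passes through $E_{\eta_*}$ unchanged. Its phase mismatch $O(t/M^2)$ tends to zero.

Keeping only the modes of the second kind is the same as averaging Eq. (S19) over $\xi$ in Eq. (6). Denote the smoothed average by $\mathsf H^\Lambda(k,y)$. We have shown that

$$\big\|E_{\eta_*}W^\Lambda\phi-M^{-1}\Phi_t[\mathsf H^\Lambda\chi(t/t_*)]\big\|_*=o(1/M).$$

On the set $z_a-z_b\in\mathbb Z$, a spectator sits at the jump only for a null set of $\xi$. Hence $\mathsf H^\Lambda\to\mathsf H$ boundedly and pointwise as $\Lambda\to\infty$, with $\mathcal J_{\rm sc}=\sum_{a<b}\gamma_0(p_a,p_b)$.

Finally, $X\phi=t_*^{-1}\Phi_t[i\partial_\sigma\chi]$. Let $\epsilon\to0$ and then $\Lambda\to\infty$. The time integral of the norm of Eq. (S17) is then bounded by $\int_0^{\sigma_0}\|(i\partial_\sigma-\mathsf H)\chi\|\,d\sigma$. The choice of $\chi(\sigma)$ makes this arbitrarily small, and both correctors vanish uniformly in time. Duhamel's formula proves the Proposition. ∎

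## V. Evaluation of the roughness

For $t\le C\epsilon^{-3}$, Eqs. (S1) and (S3) allow us to replace the true state by $e^{-itD}e^A|0\rangle$. The sectors of $\mathcal N$ contribute separately to $w^2$. By Eq. (S5) and $|h_j|\le\mathcal N$, the sectors with large $m$ are uniformly negligible.

Translation invariance gives $w^2=M^{-2}\sum_{i,j}\langle(h_i-h_j)^2\rangle$. In a fixed sector this is the expectation of $O(x/M)$, defined in Eq. (9).

The function $O$ is continuous and symmetric, and $O(z+e_a)=\Theta O(z)\Theta^{-1}$. It is therefore a uniform limit of trigonometric polynomials with the same symmetries.

A mode $e^{iq\cdot z}$ shifts $p$ to $p+q/M$. Its expectation in the state (S7) is a Riemann sum whose phase is $t$ times Eq. (S20). The error of this sum is $O(1/M+t/M^2)\to0$. Thus, for a test amplitude,

$$\langle\Phi_t[\chi]|O|\Phi_t[\chi]\rangle=\int dk\,dy\,\langle\chi|O(z)|\chi\rangle+o(1),\qquad\xi_c=\omega'(k_c)\,t/M .\tag{S21}$$

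If $t/M\to s<\infty$, then $\xi_c\to2s\sin k_c$. If $t/M\to\infty$, integration by parts away from $k_c=\pi/2$ removes every mode that depends on $\xi$, so $\xi$ becomes uniform.

We now combine Eq. (S21) with the Proposition and Eq. (S8). Since $\epsilon t/M\to2\tau/\mu$ and $\mathcal J_{\rm sc}$ contributes only a phase, Theorem 3(a) follows.

The same argument applies to $\int_0^1du\,f(Q(u,u+j/M))$, with $f(Q)=Q^2$ or $f(Q)=e^{i\lambda Q}$. It gives the variance and the distribution of $h_j$ whenever $j/M$ converges.

If $\epsilon^3t\to0$, the charge state remains $|{\rm dim}\rangle$. Then $|Q|\le2$, and $\langle Q^2\rangle$ is the number of dimers that the interval splits. Passing to subsequences of $j/M$ gives the uniform statement on $|h_j|$ in Theorem 2(a).

A cut at $u$ lies inside a dimer exactly when $I(u)$ is odd. Each pair contributes an odd number to $I$ on a uniformly placed arc of length $d$, whose ends are its two particles. Hence $I(u)$ is odd with probability $(1-e^{-2\mu\mathbb Ed})/2$.

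The cuts $0$ and $u$ lie inside the same dimer when $I(0)$ is odd and either $(0,u)$ or its complement contains no particle. A single arc covers $(0,u)$ with probability $\mathbb E(d-u)_+$ and avoids it with probability $\mathbb E(1-d-u)_+$.

For the first alternative we need an odd number of covering arcs, with all other arcs avoiding $(0,u)$. By the Poisson law this has probability $Y(u)$. The second alternative has probability $Y(1-u)$. Therefore, for $j/M\to u$,

$$\langle h_j^2\rangle\to1-e^{-2\mu\mathbb Ed}-2Y(u)-2Y(1-u).\tag{S22}$$

Integrating over $u$ proves Theorem 2(a). ∎

## VI. Limits of large systems

We use the Lieb-Robinson bound [18] in the following form. For bounded nearest-neighbor couplings there is a constant $c\ge1$, independent of the on-site terms, with this property: restricting the evolution of a single-site observable to the sites within distance $r\ge ct$ changes it by at most $Ce^{-r}$.

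### A. Proof of Theorem 2(b)

The total charge vanishes, so

$$\langle h_j^2\rangle=-\sum_{-M/2<r\le M/2}\min(|r|,j,M-j)\,\langle\rho_0\rho_r\rangle .$$

Because the initial state is a product, $|\langle\rho_0\rho_r\rangle|\le Ce^{-|r|/3}$ for $|r|\ge3ct$. For smaller $|r|$, the correlation is independent of $M\ge12ct$ up to $Ce^{-ct}$.

Thus, for $3ct\le j\le M-3ct$, the variance $\langle h_j^2\rangle$ agrees up to $o(1)$ with the half-ring variance on a ring of size $M'=2\lceil6ct\rceil$. Equation (S22) applies to that ring. There $d=4(t/M')\sin k<1/2$, so $Y(1/2)=0$. Since $\mathbb E\sin k=8/(3\pi)$,

$$2\mu\,\mathbb Ed=16\tau\cdot\frac8{3\pi}=\frac{128\tau}{3\pi}.$$

Each remaining $h_j$ is a difference of two block charges of the kind just treated, so its variance is bounded. These $j$ make up a fraction $O(t/M)\to0$ of the sites. ∎

### B. Proof of Theorem 3(b)

Fix $u$ and $y$, and let $\xi$ be uniform. Pair $c$ contributes $\lceil u-y_c+\xi_c\rceil+\lceil u-y_c-\xi_c\rceil$ to $I(u)$. This variable takes two consecutive values. Its mean is $2(u-y_c)+1$ and its variance is $\Delta(2u-2y_c)$.

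Consider a collision at $u$ between members of different pairs. The point $u$ is uniform. Given $u$, the bond label is a shifted sum of independent Bernoulli variables, with mean $Nu+{\rm const}+O(1)$. By the law of large numbers for $y$, its variance is $\mathsf v=(m/6)(1+o(1))$, uniformly in $u$.

The centered characteristic function of such a sum is bounded by $e^{-c'\mathsf v\lambda^2}$ on $[-\pi,\pi]$. Near zero its logarithm is $-\mathsf v\lambda^2/2+O(\mathsf v|\lambda|^3)$. Fourier inversion shows that the point probabilities are Gaussian up to $O(1/m)$. Deviations larger than $\sqrt m\log m$ are negligible by Hoeffding's inequality. Integrating over $u$ gives

$$\pi_n^{ab}=\frac{1+o(1)}N$$

uniformly in $n$, $a$, and $b$.

For the $m$ choices of $a,b$ within one pair, the same estimate gives $\pi_n^{ab}\le Cm^{-1/2}$. Their total contribution to $\mathcal J_n$ is $O(\sqrt m)$.

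For momenta with density $\sin^2p/\pi$ on $(-\pi,\pi)$ we have $\mathbb Ee^{ip}=0$ and $\mathbb E\cos2p=-1/2$. Hence $\mathbb E\gamma=8$ for independent momenta, and $\sum_{a<b}\gamma(p_a,p_b)=4N^2(1+o(1))$. Since $N/\mu\to2$,

$$(2\tau/\mu)\,\mathcal J_n\to16\tau\quad\text{uniformly in }n .$$

For any fixed tolerance, the exceptional $(m,k,y)$ have probability exponentially small in $\mu$. They can be dropped because $\|O\|\le N^2$.

Now reverse the sign of $|-\rangle$ on every second spin. This maps $|{\rm dim}\rangle$ to a product of singlets and $P_n$ to $1/4-\mathbf s_n\cdot\mathbf s_{n+1}$. The overall sign of the Hamiltonian is irrelevant, since the Hamiltonian, the state, and the observable are real.

By the Lieb-Robinson bound, the correlations $\langle\sigma^z_n\sigma^z_{n'}\rangle$ decay exponentially and converge to those of the uniform infinite chain. The variance of a block is minus the sum of the correlations between the block and its complement. When both are long, it is a sum of two boundary terms, each determined by the parity of its cut.

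By the Bernoulli representation above, both lengths diverge in probability and each parity becomes unbiased. The limit is therefore one even-cut term plus one odd-cut term. This is the variance of a long odd block, which proves the first equality in Eq. (12).

For an odd block, $Q^2\ge1$ and $Q^2|{\rm dim}\rangle=|{\rm dim}\rangle$. To first order in time, the values $|Q|=3$ are reached only by an exchange across the cut that lies between two dimers. This exchange has amplitude $16\tau/2$, and it leads to $|Q|=3$ from one quarter of the initial configurations. Hence

$$\langle Q^2\rangle=1+8\cdot\tfrac14(8\tau)^2+O(\tau^3)=1+128\tau^2+O(\tau^3).\qquad∎$$
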